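# A short proof of well-posedness for a mixed boundary value problem for stochastic degenerate parabolic–hyperbolic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Frid, Li, Marroquin, Nariyoshi and Zeng on stochastic anisotropic degenerate parabolic–hyperbolic equations with a zero-flux condition on the hyperbolic boundary and a Dirichlet condition on the parabolic boundary. Existence, uniqueness, $L^1$ contraction and continuity of paths all follow from one stability estimate. The proof uses no strong trace theorem, no fractional regularity estimate and no stochastic compactness method.

## 1. Introduction

Let $O'\subset\mathbb R^{d'}$ and $O''\subset\mathbb R^{d''}$ be bounded smooth open sets, with $d',d''\ge1$. Put $O=O'\times O''$ and $Q=(0,T)\times O$. Let $\beta_k$ be independent Brownian motions for a complete right-continuous filtration. We study

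$$
\begin{gathered}
du+\operatorname{div}A(u)\,dt=D^2_{x''}:B(u)\,dt+\sum_k g_k(u)\,d\beta_k,\qquad u(0)=u_0,\\
A(u)\cdot\nu=0\ \text{ on }\partial O'\times O'',\qquad u=u_b\ \text{ on }O'\times\partial O''.
\end{gathered}\tag{1}
$$

### 1.1. Known results and what is new

Well-posedness of (1) is Theorem 1.1 of Frid, Li, Marroquin, Nariyoshi and Zeng [1]. It extends the deterministic theorem of Frid and Li [4], and builds on the purely hyperbolic case [2] and the Dirichlet case [3]. The proof in [1] is the only one I know. The related work on traces [15, 16] and on homogeneous Dirichlet data [17] does not treat (1).

The contribution of this paper is the proof, which replaces each main component of [1].

| Step | In [1] | Here |
|---|---|---|
| Zero-flux boundary | Weak traces, a strong trace theorem, and a parabolic averaging lemma using $L^p$ multipliers | A direct proof that the normal flux vanishes in mean, valid also for approximations (§3) |
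| Dirichlet boundary | Normal traces and doubling of variables at the boundary, from [3] | A concave cutoff (§4) |
| Approximation | Two levels, with a fourth-order equation, spectral theory and a compactness argument | One monotone equation (§5) |
| Convergence and continuity | The regularity theorem of [6], Skorokhod representation, Gyöngy–Krylov, and arguments from [5, 10] | The uniqueness estimate and Doob's inequality (§5) |

We also show that the two boundary entropy inequalities in the definition of solution in [1] follow from the other conditions (§6). Apart from basic Sobolev theory and stochastic calculus, we quote only the classical existence theorem for monotone stochastic equations and the strong continuity of the Neumann heat semigroup.

Several ideas are borrowed:

- Section 2 is Kruzhkov's doubling of variables in the form of [5, 9, 10].
- The role of the normal flux comes from [8], blow-up at the boundary from [7], and the scale $\sqrt\delta$ in $x''$ from [4].
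- Step 1 of Lemma 3 is an elementary case of velocity averaging; see [11].
- Existence through a Cauchy sequence is in the spirit of [12].
- Passing from a local to a global Kato inequality with special cutoffs is in the spirit of [4, 13].
- Nonlinear viscosity is a classical device of Ladyzhenskaya and J.-L. Lions.

### 1.2. Hypotheses and statement

Write $A=(A^h,A^p)\in\mathbb R^{d'}\times\mathbb R^{d''}$, and similarly for other vectors. The operators $\nabla''$, $\operatorname{div}''$ and $D''^2$ act in $x''$. Let $d_1(x')$ and $d_2(x'')$ be the signed distances to $\partial O'$ and $\partial O''$, positive inside. Let $\rho_r$ be a standard even mollifier supported in the ball of radius $r$.

Fix $u_-<u_+$ and a compact interval $I\supset[u_-,u_+]$. We assume the following.

**(H1)** $A\in C^1$, and we put $a=A'$. The matrix $B'$ is symmetric, bounded and locally Lipschitz. There is $b\in C^1$, with $b'>0$ a.e., such that $b'^2\,\mathrm{Id}\le B'\le\Lambda b'^2\,\mathrm{Id}$. We put $\sigma=\sqrt{B'}$.

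**(H2)** $\sum_k|g_k(\xi_1)-g_k(\xi_2)|^2\le C|\xi_1-\xi_2|^2$, $g_k(u_\pm)=0$ and $A^h(u_\pm)=0$. We put $G^2=\sum_k g_k^2$.

**(H3)** With $\alpha(\xi)=(1,a^h(\xi))$, every nonzero $e\in\mathbb R^{1+d'}$ satisfies $e\cdot\alpha(\xi)\ne0$ for a.e. $\xi\in I$.

**(H4)** The datum $u_0$ is $\mathcal F_0$-measurable with values in $[u_-,u_+]$. The datum $u_b$ is the trace of a predictable $[u_-,u_+]$-valued process
$$\ell\in L^4(\Omega\times(0,T);W^{1,4}(O))\cap L^2(\Omega;H^1(0,T;L^2(O))).$$

As in [1, §6], we modify $A$ outside $I$ so that $a$ is bounded. This does not affect $I$-valued solutions.

Two consequences of (H1) will be used often. Since $b$ is strictly increasing, for every $\gamma>0$,
$$|\xi_1-\xi_2|\le\gamma+C_\gamma|b(\xi_1)-b(\xi_2)|^2\qquad(\xi_1,\xi_2\in I).\tag{2}$$
Next, suppose $\nabla''b(u)\in L^2$ and put $P_u=(\sigma/b')(u)\nabla''b(u)$, with $\sigma/b'=\mathrm{Id}$ where $b'=0$. The Sobolev chain rule gives, for bounded continuous $\psi$,
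$$\operatorname{div}''\int^u\psi\sigma\,d\xi=\psi(u)P_u,\qquad |\nabla''b(u)|\le|P_u|\le\Lambda^{1/2}|\nabla''b(u)|.\tag{3}$$

A relation between stochastic differentials is meant almost surely, tested against $0\le\theta\in C_c^\infty([0,T))$, with the prescribed initial value. It implies the integrated relation for a.e. $t$, and it extends by density to time-dependent test functions.

For a function $\psi$, let $\eta_\psi,A_\psi,B_\psi$ be the primitives of $\psi,\psi a,\psi B'$ that vanish at $u_-$. The next definition allows an error $\operatorname{div}J+R$ in the equation.

**Definition.** Let $J\in L^{4/3}(\Omega\times Q)$ and $R\in L^1(\Omega\times Q)$ be predictable. A *kinetic process* with errors $(J,R)$ is a predictable $u\in L^2(\Omega\times Q)$, with initial value in $L^2(\Omega\times O)$ and $\nabla''b(u)\in L^2(\Omega\times Q)$, that has the following property. There is an a.s. finite random measure $m\ge|P_u|^2\delta_u(d\xi)\,dx\,dt$ on $[0,T)\times O\times\mathbb R$ such that

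$$
\begin{aligned}
d\int_O\eta_\psi(u)\varphi={}&\int_O\Big\{(A_\psi(u)-\psi(u)J)\cdot\nabla\varphi+B_\psi(u):D''^2\varphi+\big(\psi(u)R+\tfrac12\psi'(u)G^2(u)\big)\varphi\Big\}dx\,dt\\
&+\sum_k\int_O\psi(u)g_k(u)\varphi\,dx\,d\beta_k-\int\psi'(\xi)\varphi(x)\,m(dt,dx,d\xi)
\end{aligned}\tag{K}
$$

for all $\psi\in C_c^\infty(\mathbb R)$ and $\varphi\in C_c^\infty(O)$.

A *solution* of (1) is an $I$-valued kinetic process with initial value $u_0$, with $J=R=0$ and $\mathbb E\,m(\{t\le T'\})<\infty$ for all $T'<T$, that satisfies the two boundary conditions:

**(N)** (K) holds on $(0,T)$ for $\psi\equiv1$ and all $\varphi\in C_c^\infty(\mathbb R^{d'}\times O'')$.

**(D)** $b(u)-b(\ell)\in L^2(\Omega\times(0,T)\times O';H^1_0(O''))$.

**Theorem 1.** *Assume* (H1)–(H4).

(a) *Problem* (1) *has exactly one solution. It takes values in $[u_-,u_+]$ and has a.s. continuous paths in $L^p(O)$ for all $p<\infty$. Its measure $m$ is supported in $\{u_-\le\xi\le u_+\}$, and the total mass $\|m\|$ lies in $L^2(\Omega)$.*

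(b) *Two solutions with the same Dirichlet datum satisfy*
$$\mathbb E\|u(t)-v(t)\|_{L^1(O)}\le\mathbb E\|u_0-v_0\|_{L^1(O)}\qquad(0\le t\le T).$$

(c) *The solution satisfies the boundary entropy inequalities of* [1], *recalled as* (B1) *and* (B2) *in* §6.

If (H3) holds on every compact interval, this gives uniqueness among all bounded solutions.

### 1.3. Theorem 1 contains the theorem of [1]

*Hypotheses.* Conditions (H1) and (H2) are assumed in [1], where $A$ and $B$ are smooth. Condition (H3) is the case $\kappa''=0$ of the weak nondegeneracy condition that [1, §1.1] deduces from its quantitative one.

For (H4), extend $u_b-u_-$ constantly along the normals to $\partial O''$, multiply by a cutoff, and add $u_-$. The assumptions of [1] give the required bounds on $\partial_t\ell$ and $\nabla''\ell$ directly. They give the bound on $\nabla_{x'}\ell$ through the inequality $\int|\nabla f|^4\le C\|f\|_\infty^2\int|D^2f|^2$ for $f\in H^2\cap H^1_0(O')$.

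We do not need the quantitative nondegeneracy, the diagonal form of $B$, or the Hölder condition on $\sigma$ assumed in [1].

*Notion of solution.* Equation (K) is the kinetic equation of [1] for test functions $\theta(t)\varphi(x)\psi(\xi)$, whose span is dense. For a kinetic measure in the sense of [1], $\mathbb E\,m([0,T']\times\cdot)$ integrates every nonnegative function in $C_0(O\times\mathbb R)$, so it is finite. Thus the solutions of [1] are solutions in our sense. Parts (a) and (c) give the converse; adaptedness of $m$ follows from (K).

*Two points in the printed statement need interpretation.*

1. The contraction must refer to equal Dirichlet data, as it does in [1, §5]. Indeed, when $u_0=v_0$ it forces $u=v$, and hence $u_b=v_b$.
2. The trace condition in [1, Definition 1.2(iv)] quantifies over a test function that is missing from the formula, so that only an $x'$-average is displayed. We read it as (D), which is the condition in [4]. With the average alone, uniqueness is false; see the remark at the end of §6.

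## 2. The interior Kato inequality

Let $F(u,v)$, $\mathbb B(u,v)$ and $\mathbb G_k(u,v)$ denote $\operatorname{sgn}(u-v)(h(u)-h(v))$ for $h=A$, $B$ and $g_k$ respectively. The matrix $\mathbb B$ is nonnegative. Write $\bar\nabla=\nabla_x+\nabla_y$.

**Lemma 2.** *Let $u=u(t,x)$ and $v=v(t,y)$ be kinetic processes with errors $(J,R)$ and $(\tilde J,\tilde R)$. For $0\le\phi\in C_c^\infty(O\times O)$,*

$$
\begin{aligned}
d\iint|u-v|\phi\le{}&\iint\Big\{F\cdot\bar\nabla\phi+\mathbb B:(\bar\nabla'')^2\phi+(|J|+|\tilde J|)|\nabla_{x,y}\phi|+(|R|+|\tilde R|)\phi\Big\}\,dt\\
&+\sum_k\iint\mathbb G_k\,\phi\;d\beta_k .
\end{aligned}\tag{4}
$$

*Proof.* Sums of products $\varphi_1(x)\varphi_2(y)$ with $0\le\varphi_i\in C_c^\infty(O)$ approximate $\phi$ in $C^2$: mollify and take Riemann sums. So let $\phi=\varphi_1\varphi_2$.

Let $\psi=\rho_\kappa$ on $\mathbb R$, $H(s)=\int_{-\infty}^s\psi$ and $S=H*H$. Then $S''=\psi*\psi$, and $S(s)\to s^+$ as $\kappa\to0$. For $c\in\mathbb R$ put
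$$X_t(c)=\int H(u-c)\varphi_1\,dx,\qquad Y_t(c)=\int H(c-v)\varphi_2\,dy,$$
so that $\int X_tY_t\,dc=\iint S(u-v)\phi$.

By (K), $X$ and $Y$ have jointly measurable versions that are càdlàg semimartingales in $t$, with values at $0-$ given by the initial data. These versions are limits of time averages of the integrals above. Hence, outside a null set of $c$ independent of $t$, $X_t$ is nonincreasing in $c$ and $Y_{t-}$ is nondecreasing in $c$.

Apply Itô's product rule to $XY$, and integrate in $c$ over increasing bounded intervals. Including the product of the jumps, the measures $m$ of $u$ and $\tilde m$ of $v$ contribute
$$-\int\varphi_1\Big(\int Y_{t-}(c)\psi'(\xi-c)\,dc\Big)dm-\int\varphi_2\Big(\int X_t(c)\psi'(c-\xi)\,dc\Big)d\tilde m .$$
Both inner integrals are nonnegative by monotonicity. We may therefore replace $m$ and $\tilde m$ by their lower bounds, which do not charge null sets of times. The contribution is then at most
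$$-\iint S''(u-v)\big(|P_u|^2+|P_v|^2\big)\phi\,dt\le-2\iint S''(u-v)\,P_u\cdot P_v\,\phi\,dt.\tag{5}$$

For bounded continuous $h(\xi_1,\xi_2)$ write
$$[h]=\int_{-\infty}^u\int_v^\infty h(\xi_1,\xi_2)\,S''(\xi_1-\xi_2)\,d\xi_2\,d\xi_1 .$$
In (5), insert $S''(u-v)=\int\psi(u-c)\psi(c-v)\,dc$ and use (3) to integrate by parts in $x''$ and $y''$. Collecting all terms of the product rule gives

$$
\begin{aligned}
d\iint S(u-v)\phi\le\iint\Big\{&[a(\xi_1)]\cdot\nabla_x\phi+[a(\xi_2)]\cdot\nabla_y\phi\\
&+[B'(\xi_1)]:D^2_{x''}\phi+2[\sigma(\xi_1)\sigma(\xi_2)]:\nabla_{x''}\nabla_{y''}\phi+[B'(\xi_2)]:D^2_{y''}\phi\\
&+\tfrac12S''(u-v)\sum_k|g_k(u)-g_k(v)|^2\phi\\
&+S'(u-v)\big((R-\tilde R)\phi-J\cdot\nabla_x\phi+\tilde J\cdot\nabla_y\phi\big)\Big\}\,dt\\
+\sum_k\iint &S'(u-v)(g_k(u)-g_k(v))\phi\;d\beta_k .
\end{aligned}
$$

Add the same inequality with the two processes interchanged, and let $\kappa\to0$.

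- We have $|[h]|\le C(1+|u|+|v|)$ and $[h]\to\mathbf 1_{u>v}\int_v^uh(\xi,\xi)\,d\xi$. So the first two lines give the terms with $F$ and $\mathbb B$.
- The third line is $O(\kappa)$ by (H2).
- The error terms carry the factor $S'(u-v)-S'(v-u)\in[-1,1]$.
- By (H2), the stochastic integrand differs from $(\mathbb G_k)_k$ by $O(\kappa)$ in $\ell^2$.

This proves (4). ∎

## 3. The zero-flux boundary

**Definition.** An *approximate solution* is a sequence $(u_n)$ of $I$-valued kinetic processes with a common initial value and errors $(J_n,0)$, satisfying (N) and (D), such that
$$J_n\to0\ \text{ in }L^{4/3}(\Omega\times Q),\qquad\sup_n\mathbb E\|m_n\|<\infty .$$

A solution, restricted to any $[0,T')$ with $T'<T$, is a constant approximate solution.

Condition (N) says that the normal flux vanishes weakly. We need its absolute value to vanish in mean, and we begin with a deterministic lemma. Write $z=(s,y)\in\mathbb R\times\mathbb R^{d'}$ and $q_\psi=(\eta_\psi,A^h_\psi)$. Thus $q_\psi'=\psi\alpha$ and $q_1(u)=(u-u_-,A^h(u))$. Fix a countable set $\Psi\subset C_c^\infty(\mathbb R)$ that is dense in $L^2(I)$.

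**Lemma 3.** *Let $\nu\in\mathbb R^{d'}$ be a unit vector and $\mathbb H=\{y\cdot\nu>0\}$. Suppose that $U_j:\mathbb R^{1+d'}\to I$ satisfy*

(i) *$\operatorname{div}q_\psi(U_j)\to0$ in $H^{-1}_{\rm loc}(\mathbb H)$ for all $\psi\in\Psi$;*

(ii) *$\operatorname{div}(\mathbf 1_{\mathbb H}\,q_1(U_j))\to0$ in $\mathcal D'(\mathbb R^{1+d'})$.*

*Then, for every $L>0$ and with $C$ depending only on $d'$ and $\sup_I|a|$,*
$$\limsup_j\int_{\{|z|<L,\ 0<y\cdot\nu<3\}}|A^h(U_j)\cdot\nu|\,dz\le CL^{d'-1}.$$

The region has volume of order $L^{d'}$, so the lemma gains a factor $1/L$.

*Proof.* Pass to a subsequence that attains the upper limit and along which $f_j=\mathbf 1_{U_j>\xi}$ converges weak-$*$ in $L^\infty(\mathbb H\times I)$ to some $f$. By (i),
$$\alpha(\xi)\cdot\nabla_zf=0\quad\text{in }\mathbb H\times I.\tag{6}$$

*Step 1: $U_j$ converges strongly.* Let $\chi\in C_c^\infty(\mathbb H)$ and $h_j=\chi(f_j-f)$. By (i), (6) and Rellich's theorem,
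$$D_j^\psi:=\operatorname{div}\int_I\psi\alpha h_j\,d\xi\to0\quad\text{in }H^{-1}(\mathbb R^{1+d'})\qquad(\psi\in\Psi).$$

Fix $\gamma>0$. For a unit vector $e$, (H3) provides $\psi\in\Psi$ with $\|1-\psi\,e\cdot\alpha\|_{L^2(I)}<\gamma$. The same $\psi$ works for nearby $e$, so finitely many $\psi_1,\dots,\psi_N$ serve the whole sphere. Take Fourier transforms in $z$, with dual variable $\vartheta$, and use $e=\vartheta/|\vartheta|$. This gives
$$\Big|\int_I\hat h_j(\vartheta,\xi)\,d\xi\Big|\le\gamma\|\hat h_j(\vartheta,\cdot)\|_{L^2(I)}+\sum_{i=1}^N\frac{|\widehat{D_j^{\psi_i}}(\vartheta)|}{|\vartheta|}.$$
The right side has norm at most $C\gamma+o(1)$ in $L^2(\{|\vartheta|>1\})$. On $\{|\vartheta|\le1\}$ the left side is bounded and tends to zero pointwise. Hence $\int_I h_j\,d\xi\to0$ in $L^2$. So $U_j$ converges in $L^1_{\rm loc}(\overline{\mathbb H})$ to some $U$, and $f=\mathbf 1_{U>\xi}$.

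*Step 2: the limit.* Use orthogonal coordinates $z=(r,Y)$, with $r=y\cdot\nu$ and $Y\in\mathbb R^{d'}$. Put $\Phi=A^h\cdot\nu$. In these coordinates $\alpha=(\Phi',\alpha_{\tan})$, and $\Phi'\ne0$ a.e. by (H3). With $c=\alpha_{\tan}/\Phi'$, equation (6) says that
$$f(r,Y,\xi)=f_0(Y-rc(\xi),\xi)$$
for some measurable $f_0$ with values in $[0,1]$.

By continuity of translations, $f(r,\cdot)\to f_0$ in $L^1_{\rm loc}$ as $r\to0$. Therefore $f_0=\mathbf 1_{U_0>\xi}$ for some $U_0$, and $U(r,\cdot)\to U_0$ in $L^1_{\rm loc}$. The limit of (ii) now gives $\Phi(U_0)=0$. Subtracting $|\Phi(U_0)|$, we obtain

$$
\begin{aligned}
\int_{|Y|<L}|\Phi(U(r,Y))|\,dY&=\int_I|\Phi|'(\xi)\int_{|Y|<L}\big(f_0(Y-rc(\xi),\xi)-f_0(Y,\xi)\big)\,dY\,d\xi\\
&\le CL^{d'-1}\,r\int_I|\Phi'|\,|c|\,d\xi .
\end{aligned}
$$

Since $|\Phi'|\,|c|\le|\alpha|$, integration over $0<r<3$ finishes the proof. ∎

Now define
$$\Xi(u,\delta)=\frac1\delta\,\mathbb E\int_{Q\cap\{\delta<d_1<2\delta\}}|A^h(u)\cdot\nabla d_1|\,dx\,dt .$$

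**Proposition 4.** *Every approximate solution has a subsequence for which*
$$\lim_{\delta\to0}\limsup_{n\to\infty}\Xi(u_n,\delta)=0.\tag{7}$$

*Proof. Step 1: choice of scales.* The images $\mu_n$ of $\mathbb E\,m_n$ under $d_1$ are uniformly bounded measures on a compact interval. Pass to a subsequence with $\mu_n\rightharpoonup\mu$. Then
$$\limsup_n\mu_n([\delta^2,\sqrt\delta])\le\mu((0,\sqrt\delta])\to0\qquad(\delta\to0).$$

Suppose that (7) fails for this subsequence. Then there are $c_0>0$, $\delta_j\to0$ and indices $n_j$ such that, writing $\delta,u,m,J$ for $\delta_j,u_{n_j},m_{n_j},J_{n_j}$,
$$\Xi(u,\delta)\ge c_0,\qquad\mathbb E\int_Q|J|^{4/3}\le\delta^2,\qquad\mathbb E\|m^*\|\to0.\tag{8}$$
Here $m^*$ is the restriction of $m$ to $\{\delta^2\le d_1\le\sqrt\delta\}$. All limits below are taken as $j\to\infty$.

*Step 2: an equation in $(t,x')$ alone.* Extend $u$ by $u_-$, and $J$ by $0$, outside $Q$. Let an overline denote convolution in $x''$ with $\rho_{\sqrt\delta}$. For $\psi\in\Psi\cup\{1\}$ put $M=\sum_k\int_0^t\psi(u)g_k(u)\,d\beta_k$. For $0<t<T$ and $d_2(x'')>\sqrt\delta$, we have
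$$\operatorname{div}_{t,x'}q_\psi(u)=\partial_t\overline M+\operatorname{div}_{t,x'}V+\lambda,\tag{9}$$
where

$$
\begin{aligned}
V&=q_\psi(u)-\overline{q_\psi(u)}+\big(0,\overline{\psi(u)J^h}\big),\\
\lambda&=D''^2:\overline{B_\psi(u)}+\operatorname{div}''\overline{\big(\psi(u)J^p-A^p_\psi(u)\big)}+\tfrac12\overline{\psi'(u)G^2(u)}-\overline{\textstyle\int\psi'(\xi)\,m^*(d\xi)} .
\end{aligned}
$$

For $\psi\in\Psi$, equation (9) holds in $\{\delta^2<d_1<\sqrt\delta\}$ by (K). For $\psi=1$ it holds for all $x'\in\mathbb R^{d'}$ by (N). For each $x''$, $\lambda$ is a measure in $(t,x')$.

Fix $L>0$ and a compact set $K\subset O''$. Put
$$\Sigma=(0,T)\times\{|d_1|<L\delta\}\times K,\qquad \operatorname{osc}(t,x)=\int_{|h|<1}|u(t,x',x''+\sqrt\delta h)-u(t,x)|\,dh .$$
Since $u$ is bounded and $\int D^2\rho_{\sqrt\delta}=0$,
$$|V|^{4/3}\le C\big(\operatorname{osc}+\overline{|J|^{4/3}}\big),\qquad|\lambda|\le C\Big(\frac{\operatorname{osc}}\delta+\frac{1+\overline{|J|^{4/3}}}{\sqrt\delta}+\overline{\textstyle\int m^*(d\xi)}\Big).$$

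The function $\operatorname{osc}$ vanishes where $d_1<0$ and is bounded where $0<d_1<\delta^2$. On the rest of $\Sigma$ we use (2), the estimate
$$\int_K|b(u)(x''+\sqrt\delta h)-b(u)(x'')|^2dx''\le\delta\int_{O''}|\nabla''b(u)|^2dx'',$$
and the fact that $m$ dominates $|\nabla''b(u)|^2$ by (3). For every $\gamma>0$ this gives
$$\delta^{-1}\,\mathbb E\int_\Sigma\operatorname{osc}\le C\delta+CL\gamma+C_\gamma\mathbb E\|m^*\| .$$
Together with (8) and $|\Sigma|\le CL\delta$, we conclude that
$$\mathbb E\Big(\delta^{-1}\int_\Sigma|V|^{4/3}+|\lambda|(\Sigma)\Big)\to0.\tag{10}$$

*Step 3: blow-up.* Let $\Gamma=(0,T)\times\partial O'\times O''$, with surface measure $dp$. For $p=(t_0,x_0',x_0'')\in\Gamma$, write $p+\delta z=(t_0+\delta s,x_0'+\delta y,x_0'')$ and $U^p(z)=u(p+\delta z)$. Equation (9) becomes
$$\operatorname{div}q_\psi(U^p)=\operatorname{div}V^p+\lambda^p,\tag{11}$$
where
$$V^p(z)=V(p+\delta z)+\big(\overline M(p+\delta z)-\overline M(t_0,x_0'+\delta y,x_0''),\,0\big),\qquad\lambda^p(Z)=\delta^{-d'}\lambda(p+\delta Z).$$

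A ball of radius $L\delta$ meets $(0,T)\times\partial O'$ in a set of measure at most $C(L\delta)^{d'}$. By Itô's isometry, the increment of $\overline M$ in $V^p$ has second moment at most $C\delta|s|$. Hence Fubini's theorem and (10) give, for every compact $\Gamma_0\subset\Gamma$,
$$\mathbb E\int_{\Gamma_0}\Big(\int_{|z|<L}|V^p|^{4/3}dz+|\lambda^p|(\{|z|<L\})\Big)dp\to0 .$$
Pass to a diagonal subsequence such that, for a.e. $(\omega,p)$, the integrand tends to zero for all $L$ and all $\psi\in\Psi\cup\{1\}$.

Fix such a pair $(\omega,p)$ and let $\nu=\nabla d_1(x_0')$. Then $d_1(x_0'+\delta y)/\delta\to y\cdot\nu$ locally uniformly. We check the hypotheses of Lemma 3 for $U^p$.

For $\psi=1$, equation (11) eventually holds on any given ball, and $q_1(U^p)\to0$ outside $\overline{\mathbb H}$. This gives (ii).

For $\psi\in\Psi$, equation (11) eventually holds on any given compact subset of $\mathbb H$. By Sobolev embedding, $\operatorname{div}q_\psi(U^p)\to0$ in $W^{-1,q}_{\rm loc}(\mathbb H)$ for some $q\in(1,2)$. This sequence is also bounded in $W^{-1,4}_{\rm loc}$, because $U^p$ is bounded. Interpolation, as in Murat's lemma, gives (i).

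*Step 4: conclusion.* Let $h=|A^h(u)\cdot\nabla d_1|\,\mathbf 1_{Q\cap\{\delta<d_1<2\delta\}}$ and $X(\omega,p)=\int_{|z|<L}h(p+\delta z)\,dz$. For fixed $L$, the functions $X$ are uniformly bounded. Lemma 3 gives $\limsup X\le CL^{d'-1}$ a.e., so by Fatou's lemma
$$\limsup\mathbb E\int_\Gamma X\,dp\le CL^{d'-1}.$$

On the other hand, let $L\ge4$ and let $\delta$ be small. A ball of radius $L\delta$ centred in $(0,T)\times\{\delta<d_1<2\delta\}$ meets $(0,T)\times\partial O'$ in a set of measure at least $c_1(L\delta)^{d'}$. By Fubini's theorem,
$$\mathbb E\int_\Gamma X\,dp\ge c_1L^{d'}\,\Xi(u,\delta)\ge c_0c_1L^{d'} .$$
The constants $C$, $c_0$ and $c_1$ do not depend on $L$. For large $L$ this is a contradiction. ∎

## 4. Stability and uniqueness

The Dirichlet boundary is handled by the following cutoffs.

**Lemma 5.** *Let $\mathcal H$ be a family of nonnegative functions on $O''$ such that*
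$$\tau(s):=\sup_{h\in\mathcal H}\frac1s\int_{d_2<s}h\to0\qquad(s\to0).$$
*Then for small $s$ there are $\zeta_s\in C_c^\infty(O'';[0,1])$ and $\varpi_s\in C_c(O'')$ such that $\zeta_s=1$ on $\{d_2\ge s\}$, $|\nabla\zeta_s|\le C/s$, and*
$$|\nabla\zeta_s|\le\varpi_s,\qquad D^2\zeta_s\le\varpi_s\,\mathrm{Id},\qquad\lim_{s\to0}\sup_{h\in\mathcal H}\int h\,\varpi_s=0 .$$

*Proof.* Let $\chi$ be smooth and concave on $[0,\infty)$, with $\chi(0)=0$ and $\chi=1$ on $[1,\infty)$. Let $\Theta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $2s'<s$, put $\zeta_s=\chi(d_2/s)\,\Theta(d_2/s')$. Let $\varpi_s$ be the sum of $|\nabla\zeta_s|$ and the positive part of the largest eigenvalue of $D^2\zeta_s$.

The term of $D^2\zeta_s$ containing $\chi''$ is a nonpositive matrix, and $\chi(d_2/s)\le Cs'/s$ where $d_2<2s'$. Hence $|\nabla\zeta_s|\le C/s$ and
$$\varpi_s\le\frac Cs\mathbf 1_{d_2<s}+\frac C{ss'}\mathbf 1_{d_2<2s'} .$$
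Thus $\int h\varpi_s\le C\tau(s)+C\tau(2s')/s$. Choose $s'$ so that $\tau(2s')\le s^2$. ∎

For an approximate solution, the lemma applies to the functions $h_n(x'')=\mathbb E\int_0^T\!\int_{O'}|u_n-\ell|\,dx'dt$. Indeed, $b(u_n)-b(\ell)$ is bounded in the space in (D), by (3) and the bound on $\mathbb E\|m_n\|$. Also $\int_{d_2<s}f^2\le Cs^2\int|\nabla f|^2$ for $f\in H^1_0(O'')$. So (2) gives $\tau(s)\le C\gamma+C_\gamma s$ for every $\gamma>0$.

**Proposition 6.** *Let $(u_n)$ and $(v_n)$ be approximate solutions satisfying* (7), *with initial values $u_0$ and $v_0$. For every $\varepsilon>0$ there is $\zeta\in C_c^\infty(O;[0,1])$, with $\|1-\zeta\|_{L^1}\le\varepsilon$, that has the following property. For all small $r$ and all $n,n'\ge n_0(r)$,*
$$Z_{n,n'}(t):=\iint|u_n(t,x)-v_{n'}(t,y)|\,\zeta(x)\rho_r(x-y)\,dx\,dy\le N(t)\quad\text{for a.e. }(\omega,t),$$
*where $N$ is a continuous nonnegative submartingale with $\mathbb EN(T)\le\mathbb E\|u_0-v_0\|_{L^1}+\varepsilon$.*

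*Proof.* Take $\zeta=\zeta^h(x')\zeta_s(x'')$, where $\zeta^h=\Theta(d_1/\delta)$ and $\zeta_s$ is given by Lemma 5 for both sequences together. Apply Lemma 2 with $\phi=\zeta(x)\rho_r(x-y)$. The operator $\bar\nabla$ annihilates $\rho_r(x-y)$. Since $\mathbb B\ge0$,
$$F\cdot\nabla\zeta+\mathbb B:D''^2\zeta\le|A^h(u_n)\cdot\nabla\zeta^h|+|A^h(v_{n'})\cdot\nabla\zeta^h|+C\varpi_s|u_n-v_{n'}| .$$
Insert this bound into the integrated form of (4), and call the resulting right side $N(t)$. Its drift is nonnegative, so $N$ is a continuous submartingale. It is nonnegative because it dominates $Z_{n,n'}$ a.e.

Now use
$$|u_n(x)-v_{n'}(y)|\le|u_n-\ell|(x)+|\ell(x)-\ell(y)|+|v_{n'}-\ell|(y)$$
and the uniform continuity of $\nabla\zeta^h$ and $\varpi_s$. We obtain

$$
\begin{aligned}
\mathbb EN(T)\le{}&\mathbb E\|u_0-v_0\|_{L^1}+C\big(\Xi(u_n,\delta)+\Xi(v_{n'},\delta)\big)+C\,\mathbb E\int_Q\varpi_s\big(|u_n-\ell|+|v_{n'}-\ell|\big)\\
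&+o_r(1)+C_{\zeta,r}\,\mathbb E\int_Q\big(|J_n|+|\tilde J_{n'}|\big).
\end{aligned}
$$

Here $o_r(1)\to0$ as $r\to0$ for fixed $\zeta$, uniformly in $n,n'$. Choose $\delta$ by (7) and $s$ by Lemma 5. Then take $r$ small, and finally $n,n'$ large. ∎

**Uniqueness and contraction.** Let $u$ and $v$ be solutions. On $[0,T')$ they are constant approximate solutions, so they satisfy (7) by Proposition 4. Take expectations in Proposition 6, and let $r\to0$ and then $\varepsilon\to0$ along sequences. This proves Theorem 1(b) for a.e. $t$, and hence uniqueness. Section 5 constructs a solution with continuous paths. Every solution therefore has such a version, and (b) holds for all $t$.

## 5. Existence

### 5.1. A monotone approximation

We use the theorem of Pardoux and Krylov–Rozovskii in the form of [14, Theorems 4.2.4 and 4.2.5].

> Let $\mathcal V\subset H\subset\mathcal V^*$ be a Gelfand triple, with $\mathcal V$ separable and reflexive. Let $\mathcal A:\mathcal V\to\mathcal V^*$ and $\mathcal B:\mathcal V\to L_2(\ell^2,H)$ depend progressively measurably on $(\omega,t)$, with $\mathcal A$ hemicontinuous. Suppose that, for some $c>0$ and some adapted $0\le f\in L^1(\Omega\times(0,T))$,
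> $$2\langle\mathcal Av-\mathcal A\bar v,v-\bar v\rangle+\|\mathcal Bv-\mathcal B\bar v\|^2\le C\|v-\bar v\|_H^2,$$
> $$2\langle\mathcal Av,v\rangle+\|\mathcal Bv\|^2\le f+C\|v\|_H^2-c\|v\|_{\mathcal V}^4,\qquad\|\mathcal Av\|_{\mathcal V^*}\le f^{3/4}+C\|v\|_{\mathcal V}^3 .$$
> Then for every initial value in $L^2(\Omega,\mathcal F_0;H)$, the equation $dv=\mathcal Av\,dt+\mathcal Bv\,dW$ has an adapted solution in $L^4(\Omega\times(0,T);\mathcal V)$ with continuous paths in $H$. Itô's formula holds for $\|v\|_H^2$.

In this subsection, redefine $A$, $B'$ and $g_k$ outside $[u_-,u_+]$ by their values at the nearest endpoint. They are then bounded and Lipschitz. For $0<\varepsilon<1$ put
$$\mathcal S(u,P)=\varepsilon(1+|P|^2)P+(0,B'(u)P^p)-A(u).$$
Let $H=L^2(O)$ and $\mathcal V=\{v\in W^{1,4}(O):v=0\text{ on }O'\times\partial O''\}$, with norm $\|\nabla v\|_{L^4}$. We look for $u=\ell+v$, with $v$ taking values in $\mathcal V$ and $u(0)=u_0$, such that
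$$d\int u\varphi=-\int\mathcal S(u,\nabla u)\cdot\nabla\varphi\;dt+\sum_k\int g_k(u)\varphi\;d\beta_k\qquad(\varphi\in\mathcal V).\tag{12}$$

The cubic term makes this problem monotone. We have $B'\ge0$ and
$$(|P|^2P-|\bar P|^2\bar P)\cdot(P-\bar P)\ge\tfrac12|\bar P|^2|P-\bar P|^2 .$$
Therefore

$$
\begin{aligned}
\big(\mathcal S(u,P)-\mathcal S(\bar u,\bar P)\big)\cdot(P-\bar P)&\ge\tfrac\varepsilon2(1+|\bar P|^2)|P-\bar P|^2-C(1+|\bar P|)|u-\bar u||P-\bar P|\\
&\ge-C_\varepsilon|u-\bar u|^2 .
\end{aligned}
$$

Also $|\mathcal S(u,P)|\le C(1+|P|^3)$ and $\mathcal S(u,\nabla u)\cdot\nabla v\ge c_\varepsilon|\nabla v|^4-C_\varepsilon(1+|\nabla\ell|^4)$. So the theorem applies to
$$\langle\mathcal Av,\varphi\rangle=-\int\mathcal S(u,\nabla u)\cdot\nabla\varphi-\int\varphi\,\partial_t\ell,\qquad\mathcal Bv=(g_k(u))_k,$$
with $f=C_\varepsilon(1+\|\nabla\ell\|_{L^4}^4+\|\partial_t\ell\|_{L^2}^2)$. This solves (12).

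**Itô's formula.** Write $\mathcal S=\mathcal S(u,\nabla u)$. For smooth $\eta$ with $\eta''$ bounded, and for $\varphi\in C_c^\infty(\mathbb R^{d'}\times O'')$,
$$d\int\eta(u)\varphi=\int\Big\{-\mathcal S\cdot\nabla(\eta'(u)\varphi)+\tfrac12\eta''(u)G^2(u)\varphi\Big\}dt+\sum_k\int\eta'(u)g_k(u)\varphi\;d\beta_k .\tag{13}$$

To prove this, let $T_r$ be the Neumann heat semigroup of $O'$ at time $r$, composed with convolution by $\rho_r$ in $x''$. For $x\in\operatorname{supp}\varphi$ and small $r$, its symmetric kernel $T_r(x,\cdot)$ lies in $\mathcal V$. So $T_ru(t,x)$ is a real Itô process. Apply the scalar Itô formula, multiply by $\varphi$ and integrate in $x$. The flux term is $-\int\mathcal S\cdot\nabla T_r(\eta'(T_ru)\varphi)$. The operators $T_r$ converge strongly to the identity on $L^2$ and on $W^{1,4}$, locally in $x''$. Since $\mathcal S\in L^{4/3}$, dominated convergence gives (13).

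**Maximum principle.** In (13), let $\eta$ be convex, zero on $(-\infty,u_+]$ and positive elsewhere, and let $\varphi=\varphi(x'')$. The noise terms vanish because $g_k=0$ on $[u_+,\infty)$. The convection term is $A(u_+)\cdot\int\nabla(\eta'(u)\varphi)$, which vanishes because $A^h(u_+)=0$ and $\varphi$ has compact support in $O''$.

Since $\eta'(u)\in\mathcal V$, Hardy's inequality allows us to let $\varphi=\Theta(d_2/s)$ tend to $1$. This gives $\int\eta(u(t))\le0$, so $u\le u_+$. In the same way $u\ge u_-$. The redefinition of the coefficients therefore has no effect.

**Kinetic equation and energy.** By (13), $u$ is a kinetic process with $R=0$ and
$$J=\varepsilon(1+|\nabla u|^2)\nabla u,\qquad m=\big(J\cdot\nabla u+|\sigma(u)\nabla''u|^2\big)\,\delta_u(d\xi)\,dx\,dt .$$
It satisfies (N) by (12), and (D) because $u-\ell\in\mathcal V$.

Apply Itô's formula to $\|u-\ell\|_{L^2}^2$. The term $\int A(u)\cdot\nabla u$ is the boundary integral of a bounded function. Treat the terms containing $\nabla\ell$ by Young's inequality. Since $u-\ell$ is bounded, we get
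$$\|m\|\le W_\varepsilon+C\varepsilon\|\nabla\ell\|^4_{L^4(Q)},\qquad W_\varepsilon=C\big(1+\|\partial_t\ell\|_{L^1(Q)}+\|\nabla\ell\|_{L^2(Q)}^2+|M_\varepsilon|\big),\tag{14}$$
where $M_\varepsilon=\sum_k\int_0^T\!\int(u-\ell)g_k(u)\,dx\,d\beta_k$.

By (H4) and Itô's isometry, $\sup_\varepsilon\mathbb EW_\varepsilon^2<\infty$. Thus $\mathbb E\|m\|\le C$, and
$$\mathbb E\int_Q|J|^{4/3}\le C\varepsilon^{4/3}\,\mathbb E\int_Q(1+|\nabla u|^4)\le C\varepsilon^{1/3}.$$
So $\varepsilon=1/n$ gives an approximate solution $(u_n)$ with continuous paths in $L^2(O)$.

### 5.2. Convergence

By Proposition 4, we may assume that $(u_n)$ satisfies (7). Apply Proposition 6 with $v_n=u_n$ and an arbitrary $\varepsilon>0$. The triangle inequality gives
$$\|u_n(t)-u_{n'}(t)\|_{L^1}\le Z_{n,n}(t)+Z_{n',n}(t)+C\varepsilon .$$
All these processes are continuous. So Doob's maximal inequality gives, for large $n$ and $n'$,
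$$\mathbb P\Big(\sup_{t\le T}\|u_n(t)-u_{n'}(t)\|_{L^1}>2\sqrt\varepsilon+C\varepsilon\Big)\le2\sqrt\varepsilon .$$
Hence $u_n$ converges in probability in $C([0,T];L^1(O))$ to a predictable process $u$ with values in $[u_-,u_+]$. Being bounded, $u$ has continuous paths in every $L^p$ with $p<\infty$.

Condition (N) passes to the limit. So do the bound on $\nabla''b(u)$ and condition (D), by weak compactness.

In (K), every term other than the measure term converges in probability, so the measure term converges too. The measures $m_n$ are nonnegative and supported in $\{u_-\le\xi\le u_+\}$, where $\psi'$ is an arbitrary smooth function. Use a countable dense family of test functions and pass to a subsequence. Then, almost surely, $u_n\to u$ and $m_n$ converges vaguely on $[0,T)\times O\times\mathbb R$ to a measure $m$. The pair $(u,m)$ satisfies (K) with $J=R=0$. By (14), $\|m\|\le\liminf W_{1/n}$, which lies in $L^2(\Omega)$ by Fatou's lemma.

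Finally, let $\chi(t,x)$ and $\psi(\xi)$ be smooth and compactly supported. By (3), $\chi\psi(u_n)P_{u_n}\to\chi\psi(u)P_u$ in distributions, almost surely. Lower semicontinuity of the $L^2$ norm gives
$$\int\chi^2\psi^2\,dm\ge\int_Q\chi^2\psi(u)^2|P_u|^2 .$$
Hence $m\ge|P_u|^2\delta_u(d\xi)\,dx\,dt$, and $u$ is a solution. This completes the proof of Theorem 1(a) and (b). ∎

## 6. The boundary entropy inequalities

This section is needed only to match the definition of solution in [1]. That definition involves a given extension $w$ of $u_b$, which is a strong solution of a fourth-order equation with noise $\sum g_k(w)\,d\beta_k$.

We use only the following properties of $w$. It is predictable, lies in $L^2(\Omega\times(0,T);H^2(O))$, has a square-integrable initial value and trace $u_b$, and satisfies
$$dw+\operatorname{div}A(w)\,dt=\big(D''^2:B(w)+R\big)dt+\sum_kg_k(w)\,d\beta_k,\qquad\mathbb E\|R\|_{L^2(Q)}<\infty .$$
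This equation defines the residual $R$. Its square integrability is a property of the datum $w$ alone, and is the sense in which we understand "strong". The proof needs only $R\in L^1(\Omega\times Q)$; square integrability serves to express the bound through the constant $C_*$ of [1]. By Itô's formula, $w$ is a kinetic process with errors $(0,R)$.

Put $\mathcal K=\operatorname{div}_{x''}\mathbb B-F$. This field is square integrable, because $\mathbb B(u,v)$ is a Lipschitz function of $(b(u),b(v))$. We must prove two statements about the solution $u$.

**(B1)** With $C_*=\|R\|_{L^2(Q)}$, almost surely and for all $0\le\varphi\in C_c^\infty((0,T)\times O'\times\mathbb R^{d''})$,
$$\int_Q\big(|u-w|\partial_t\varphi-\mathcal K(u,w)\cdot\nabla\varphi\big)+\sum_k\int_0^T\!\!\int_O\mathbb G_k(u,w)\varphi\,dx\,d\beta_k\ge-\int_Q|R|\varphi\ge-C_*\|\varphi\|_{L^2(Q)} .$$

**(B2)** Let $v=v(\cdot,y)$ be any bounded kinetic process with zero errors. Let $t\le T$ and $0\le\phi\in C_c^\infty(O'\times\mathbb R^{d''}\times O)$. Let $\xi_j:\overline{O''}\to[0,1]$ be any *boundary layer sequence*: each $\xi_j$ is Lipschitz and vanishes on $\partial O''$, and $\xi_j\to1$ pointwise in $O''$. Then, with $u$ and $w$ evaluated at $x$,
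$$\liminf_j\mathbb E\int_0^t\!\!\iint\big(\mathcal K(u,v)+\mathcal K(u,w)-\mathcal K(w,v)\big)\cdot\nabla\xi_j(x'')\,\phi\ge0 .$$

Both $u$ and $w$ have the same trace as $\ell$, so Lemma 5 applies to $h=\mathbb E\int_0^T\!\int_{O'}|u-w|$. Let $\zeta_s$ be the resulting cutoffs. Suppose that a matrix field $\mathbb M\ge0$ and a vector field $V$ satisfy $|\mathbb M|+|V|\le C|u-w|$. For $\varphi\ge0$, integration by parts gives

$$
\begin{aligned}
-\int_Q\varphi\,(\operatorname{div}''\mathbb M-V)\cdot\nabla\zeta_s&=\int_Q\Big(\mathbb M:(\varphi D^2\zeta_s+\nabla''\varphi\otimes\nabla\zeta_s)+\varphi V\cdot\nabla\zeta_s\Big)\\
&\le C_\varphi\int_Q\varpi_s|u-w| ,
\end{aligned}\tag{15}
$$

and the last expression tends to zero in $L^1(\Omega)$.

*Proof of* (B1). Apply Lemma 2 to $u$ and $w$ with test function $\varphi(t,x)\rho_r(x-y)$, and let $r\to0$. This proves (B1) when $\varphi$ has compact support in $Q$.

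For general $\varphi$, apply this case to $\varphi\zeta_s$ and let $s\to0$. The only additional term is $-\int\varphi\,\mathcal K(u,w)\cdot\nabla\zeta_s$, which is bounded above by (15).

The stochastic term equals $-\int_Q\partial_t\varphi\,\sum_k\int_0^t\mathbb G_k\,d\beta_k$, which is pathwise continuous in $\varphi$. So one null set serves for all $\varphi$. ∎

*Proof of* (B2). For each pair $\pi\in\{(u,v),(u,w),(w,v)\}$ and $\zeta\in H^1_0(O'')$, put
$$L_\pi(\zeta)=-\mathbb E\int_0^t\!\!\iint\mathcal K(\pi)\cdot\nabla\zeta\;\phi .$$

Take $0\le\zeta\in C_c^\infty(O'')$ and apply Lemma 2 with test function $\phi\zeta$. For the pair $(u,w)$, use instead its limit $r\to0$ from the previous proof, with $y$ as a parameter. Take expectations and discard the nonnegative term at time $t$. Integrate by parts in $x''$ those terms that contain both $\nabla\zeta$ and a derivative of $\phi$. The result is
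$$L_\pi(\zeta)+\int h_\pi\zeta\ge0$$
for some $h_\pi\in L^1(O'')$ independent of $\zeta$. Hence
$$L_\pi(\zeta)=\int\zeta\,d\mu_\pi-\int h_\pi\zeta$$
for a nonnegative Radon measure $\mu_\pi$ on $O''$.

This identity extends to $\zeta=\xi_j$, by approximation with $(\xi_j-\gamma)^+$. By Fatou's lemma and $\xi_j\le1$,
$$L_\pi(\xi_j)\to\mu_\pi(O'')-\int h_\pi\in(-\infty,\infty],$$
and the limit is the same for every boundary layer sequence.

For $\pi=(w,v)$ the limit is finite. Indeed, $|\mathcal K(w,v)|\le C(1+|w|+|\nabla''w|)$, and this bound is $H^1$ in $x''$. Its integral over $\{d_2<s\}$ is therefore $O(s)$, so $L_{(w,v)}(\zeta_s)$ is bounded.

Thus $(L_{(u,v)}+L_{(u,w)}-L_{(w,v)})(\xi_j)$ has a limit, which we may compute with the sequence $\zeta_s$. The matrix
$$\mathbb M=\mathbb B(u,v)+\mathbb B(u,w)-\mathbb B(w,v)$$
is twice the integral of $B'$ over the interval between $u$ and the median of $u,v,w$. The corresponding combination $V$ of the fluxes $F$ is twice the integral of $a$ over the same interval. So $\mathbb M\ge0$, as observed in [4], and $|\mathbb M|+|V|\le C|u-w|$. By (15), the limit is nonpositive. This is (B2), and Theorem 1 is proved. ∎

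**Remark (why the trace condition must be read as (D)).** Take $O=(0,1)^2$, $g_k=0$, $A(\xi)=(\xi^3-\xi,0)$, $B(\xi)=b(\xi)=\xi$, $u_\pm=\pm1$, $u_0=0$ and $u_b=\sin2\pi x'$.

The function $u\equiv0$ satisfies (K) and (N), and it has the same $x'$-average as $u_b$. The extensions in [1] satisfy $\partial_{x''}w=0$ on the relevant part of the Dirichlet boundary. So all normal fluxes in (B1) and (B2) vanish there, and $u\equiv0$ satisfies both, by the classical Kato inequality for $|w-c|$ with $c$ constant.

The solution given by Theorem 1 satisfies all these conditions too, and it has trace $u_b\ne0$. The averaged trace condition therefore does not determine the solution.
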